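\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\BB{\mathbb B}
\newcommand\MM{\mathbb M}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cX{\mathcal X}
\newcommand\hM{\widehat M}
\newcommand\bh{\bar h}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Central limit theorem for nonlinear local statistics\\
of nonuniformly hyperbolic maps}
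\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for nonlinear statistics of one orbit of a
nonuniformly hyperbolic map, taken at the scale $n^{-1/d}$ of the typical
distance between $n$ points in dimension $d$. Correlation sums, covered volumes
and nearest neighbour statistics are examples. The result applies to expanding
and Anosov maps with an invariant density, to finite horizon Sinai billiards and
to intermittent maps with polynomial mixing.

Near a typical point the orbit looks like an independent sample, but the limiting
variance is not that of an independent sample. It is given by a Green--Kubo
formula in which the derivative cocycle acts on a Poisson process.

The proof uses the Markov shift towers of Cuny, Dedecker, Korepanov and
Merlev\`ede to cut the orbit into independent segments, and then studies a
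martingale indexed by these segments.
\end{abstract}

\section{Introduction}

Consider a map $T\colon M\to M$ which is nonuniformly hyperbolic as defined by
Young~\cite{Y98,Y99}, with its physical measure $m$. The fluctuations of Birkhoff
sums of H\"older observables are understood in great detail. Cuny, Dedecker,
Korepanov and Merlev\`ede~\cite{CDKM} approximate them almost surely by a Brownian
motion, with a nearly optimal error, even when mixing and contraction are slow.
Vector-valued versions are in~\cite{KMT26}.

Many quantities that are computed from a chaotic orbit are not Birkhoff sums. They
are nonlinear functions of the set of visited points, taken at the finest
resolution that the data allow. Suppose that $M$ is flat and $d$-dimensional and
that $m$ has a density $\rho$. Write $x_k=T^kx$ for $0\le k<n$, and let
$r=n^{-1/d}$. Three standard examples are
\begin{equation}\label{eq:stats}
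 C_n=\sum_{i<j}f\Bigl(\frac{x_i-x_j}r\Bigr),\qquad
 V_n=n\vol\Bigl(\bigcup_iB(x_i,r/2)\Bigr),\qquad
 U_n=\sum_i g\Bigl(\min_{j\ne i}\frac{|x_i-x_j|}r\Bigr).
\end{equation}
Here $f$ is even, H\"older and supported in the open unit ball, and $g$ is H\"older
and constant on $[1/4,\infty)$. The first is the correlation sum of Grassberger
and Procaccia~\cite{GP}, the second is the continuous form of box counting, and
the third measures nearest neighbour distances.

For independent points such statistics satisfy the central limit theorem (CLT),
see Penrose and Yukich~\cite{PY}. For orbits, the available results stop short of
this. Denker and Keller~\cite{DK} and Borovkova, Burton and Dehling~\cite{BBD}
prove the CLT for correlation sums when $r$ is fixed, in which case the sum is
essentially a Birkhoff sum. Chazottes, Collet and Schmitt~\cite{CCS} and Chazottes
and Gou\"ezel~\cite{CG} give concentration bounds for nonlinear observables, but
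no limit laws. Poisson laws for visits to small balls~\cite{CC,PS}, and for
spacings of lacunary sequences~\cite{RZ}, describe the orbit near one typical
location at a time.

In view of the Poisson laws one may guess that the statistics~\eqref{eq:stats}
fluctuate as they do for independent points. This is false. The points of the
orbit near $x$ are carried by $T$ to points of the orbit near $Tx$, so every local
pattern reappears along the orbit, deformed by the derivative. These copies
contribute to the variance at leading order.

In this paper we prove the CLT for all statistics with a finite range of
interaction and mild regularity, and we compute the variance
(Theorem~\ref{thm:main}). For classical examples, among them the intermittent
map~\cite{LSV}
\begin{equation}\label{eq:LSV}
 Tx=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1,\end{cases}
\end{equation}
the result reads as follows.

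\begin{thm}\label{thm:examples}
Let $T$ be one of the following maps, and let $x$ have law $m$:
\begin{enumerate}[label=(\roman*)]
\item a $C^2$ expanding map of $\T^d$, or a $C^2$ Anosov diffeomorphism of $\T^d$
 with a H\"older invariant density;
\item the collision map of a planar periodic dispersing billiard with finite
 horizon, in the arclength and angle coordinates;
\item the map~\eqref{eq:LSV} with $0<\alpha<1/2$, in the coordinate which makes $m$
 the Lebesgue measure.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item $n^{-1/2}(V_n-\E V_n)$ and $n^{-1/2}(U_n-\E U_n)$ converge in law to centred
 normal variables, with variances given by~\eqref{eq:sigma}. The variance for $V_n$
 is positive. If $\rho$ is constant, it is strictly larger than for independent
 points.
\item In cases (i) and (ii), $n^{-1/2}(C_n-\E C_n)$ converges in law to
 $N(0,\sigma^2)$ with
 \begin{equation}\label{eq:pair}
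  \sigma^2=c^2(\rho)\Bigl(\int f\Bigr)^2+\frac12\int\rho\,dm\int f^2
  +\sum_{k\ge1}\int\rho(x)\int f(z)f\bigl(DT^k(x)z\bigr)\,dz\,dm(x),
 \end{equation}
 where $c^2(\rho)$ is the variance in the CLT for the Birkhoff sums of $\rho$.
\end{enumerate}
\end{thm}

For the doubling map and $f$ close to the indicator of an interval,
\eqref{eq:pair} is close to $\sum_{k\in\Z}2^{-|k|}=3$ times the value for
independent points.

The proof has three ingredients.
\begin{itemize}
\item An estimate on pairs of orbits: two orbits which start close together
 separate at a summable rate, and they do not meet again out of phase. We derive
 it from a growth estimate for a first return map.
\item A replacement of the orbit by independent segments of polylogarithmic
 length, using the towers of~\cite{CDKM}. The replacement moves far more than
 $\sqrt n$ points, but its effect on the statistic is deterministic up to
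 $o(\sqrt n)$.
\item A martingale which reveals one segment at a time. Its variance is a sum of
 covariances between the costs of adding a point at $x$ and at $T^kx$. We identify
 these through a joint Poisson limit near the two locations.
\end{itemize}

\begin{rmk}
The statistics ignore the order of the points, yet their fluctuations determine
dynamical invariants. Let $T$ be a $C^2$ expanding circle map which preserves
Lebesgue measure, with Lyapunov exponent $\chi$. Polarizing~\eqref{eq:pair}, the
limiting covariance of the correlation sums with kernels $f$ and $f(\cdot/R)$ is
\[
 \frac{f(0)}2\int f\;\int\#\{k\ge1:|(T^k)'|\le R\}\,dm+O(1)
 =\frac{f(0)\int f}{2\chi}\,\log R+o(\log R),\qquad R\to\infty .
\]
Indeed, the remaining terms and the errors form geometric series, and the ergodic
theorem gives the last equality. For independent points this covariance is bounded
in $R$.
\end{rmk}

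\begin{rmk}
Several ideas come from earlier work. Coelho and Collet~\cite{CoC}, and later
Faranda and Vaienti~\cite{FV}, showed that the derivative governs the clustering
of the rare close approaches of two trajectories. Their limits are compound
Poisson, and they are the closest precedent for~\eqref{eq:pair} that we know. The
martingale method with costs of adding a point is due to Kesten and Lee~\cite{KL}
and Penrose and Yukich~\cite{PY}. We use the covariance identity of Last and
Penrose~\cite{LP}. Bounding short returns by propagating near periodicity is a
standard device, see~\cite{CC}.
\end{rmk}

\begin{rmk}
We prove convergence in law only, with no rate and no almost sure version. We need
an invariant density, so singular physical measures are not covered. The general
theorem allows the polynomial tails and slow contraction of~\cite{CDKM}, but we
have not checked the separation hypothesis for the flower billiards and falling
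balls considered there.
\end{rmk}

Section~\ref{sec:sep} contains the assumptions and the separation estimate, and
verifies them for the examples. Section~\ref{sec:clt} contains the general CLT and
its proof, and ends with the question of when the variance vanishes.

Constants $C$ may change from line to line. A quantity depending on $r$ is
\emph{negligible} if it is $O(|\log r|^{-A})$ as $r\to0$, for every $A$.

\section{Nonuniformly hyperbolic maps and separation of orbits}\label{sec:sep}

\subsection{Notation and result}

\subsubsection{Nonuniformly hyperbolic maps}\label{sec:NUH}

Let $\MM$ be a finite disjoint union of quotients of $\R^d$ by discrete groups of
translations. Let $M\subset\MM$ be a finite disjoint union of compact Lipschitz
domains, possibly without boundary. We write $|x-y|$ for the distance and $B(x,r)$
for closed balls. We assume throughout that:
\begin{itemize}
\item $T\colon M\to M$ preserves an ergodic probability $m=\rho\,dx$, with $\rho$
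 H\"older on $M$;
\item $T$ is a $C^1$ diffeomorphism on a neighbourhood of $m$-almost every point;
\item $T$ is nonuniformly hyperbolic in the sense of~\cite[Section~2.1.1]{CDKM},
 for a metric with respect to which the identity map to $\MM$ is H\"older, and its
 return time $\tau$ has a moment of some order $\beta>2$.
\end{itemize}
We use the last assumption only through the following result.

\begin{prop}[{\cite[Theorem~2.4]{CDKM}}]\label{prop:tower}
There are iid letters $(\omega_i)_{i\in\Z}$ in a countable alphabet, heights
$h_i=h(\omega_i)\in\{1,2,\dots\}$, a number $\xi\in(0,1)$ and points
$y_{i,\ell}=\pi((\omega_{i+j})_{j\in\Z},\ell)\in M$, $0\le\ell<h_i$, such that:
\begin{enumerate}[label=(\alph*)]
\item In lexicographic order, the points $y_{i,\ell}$ form an orbit of $T$.
\item If the law of $\omega_0$ is biased by $h$ and the origin of time is chosen
 uniformly among the points $y_{0,\ell}$, this orbit is stationary with marginal $m$.
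\item Changing the letters outside $[i-s,i+s]$ moves $y_{i,\ell}$ by at most $C\xi^s$.
\item $\E h_0^\beta<\infty$, and $h_0$ has an exponential moment if $\tau$ has one.
\end{enumerate}
\end{prop}

By (c), the map $\pi$ extends continuously to all sequences of letters. We call
$\nu_i=\sum_{\ell<h_i}\delta_{y_{i,\ell}}$ the $i$th \emph{excursion}, and we set
$\bh=\E h_0$. Let $(x_k)_{k\in\Z}$ be the stationary orbit. By (b), for measurable
$\Psi\ge0$,
\begin{equation}\label{eq:kac}
 \E\sum_{\ell<h_0}\Psi(\text{the orbit with origin of time at }y_{0,\ell})
 =\bh\,\E\Psi\bigl((x_k)_{k\in\Z}\bigr).
\end{equation}
In particular $\E\nu_i=\bh m$.

\subsubsection{Separation of nearby orbits}

Let $(x'_k)$ be an independent copy of $(x_k)$, and define
\[
 \Gamma_{k,l}(r)=\PP\bigl(|x_0-x_0'|\le r,\ |x_k-x'_l|\le r\bigr),\qquad k,l\in\Z .
\]
Then $\Gamma_{k,l}=\Gamma_{l,k}=\Gamma_{-k,-l}$ and $\Gamma_{k,l}(r)\le Cr^d$. Our
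geometric hypothesis is:
\begin{itemize}
\item[(S)] There is a summable sequence $(\eps_k)_{k\ge0}$ such that for every $A$,
 uniformly in $|k|,|l|\le|\log r|^A$,
 \[
  r^{-d}\,\Gamma_{k,l}(r)\le\eps_{|k|}\mathbf 1_{\{k=l\}}+\text{a negligible term}.
 \]
\end{itemize}
It implies that short returns are rare:
\begin{equation}\label{eq:short}
 m\{x:|x-T^lx|\le r\}\ \text{ is negligible, uniformly in }1\le l\le|\log r|^A .
\end{equation}
Indeed, $M$ is covered by $Cr^{-d}$ balls of radius $r/2$, so the set where
$m(B(x,r))\le\eps r^d$ has measure at most $C\eps$. The measure
in~\eqref{eq:short} is therefore at most $C\eps+\eps^{-1}r^{-d}\Gamma_{0,l}(2r)$,
and we take for $\eps$ a large negative power of $|\log r|$.

\subsubsection{Main result}

Let $\hM\subset M$ have positive measure. For $x\in M$ let $t(x)$ be the least
$k\ge1$ with $T^kx\in\hM$, and let $F=T^t$ be the first return map of $\hM$. Let
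$R(x)$ be the infimum of the numbers $R\ge1$ such that $B(x,1/R)\subset M$, the
function $t$ is constant on this ball, and $T,\dots,T^{t(x)}$ are $R$-Lipschitz on it.

\begin{thm}\label{thm:sep}
Suppose that there are $\beta>2$, $\delta>0$ and $\gamma\in(0,1)$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $m(t>u)\le Cu^{1-\beta}$ and $m(R>u)\le Cu^{-\delta}$ for all $u\ge1$;
\item for all $x\in\hM$, $z\in M$, $j\ge1$ and $r\le R(x)^{-2}$,
 \[
  m\bigl(\hM\cap B(x,r)\cap F^{-j}B(z,r)\bigr)\le Cr^d(\gamma^j+r)^\delta .
 \]
\end{enumerate}
Then (S) holds.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:sep}}

Let $\cN_l(y)$ be the number of $i\in\{1,\dots,l\}$ with $T^iy\in\hM$. Say that $y$
is \emph{$(l,U)$-regular} if $R(T^iy)<U$ for $0\le i\le l$. For $l\ge1$ this fails
with probability at most $ClU^{-\delta}$. We record two facts.

First, if $\cN_u<J$, then one of $J$ disjoint time intervals of length
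$\lfloor u/J\rfloor$ contains no visit to $\hM$. Hence
\begin{equation}\label{eq:few}
 m(\cN_u<J)\le CJ^\beta u^{1-\beta}.
\end{equation}
Second, if $y$ is $(l,U)$-regular and $\cN_l(y)<J$, then cutting the orbit at its
visits to $\hM$ writes $T^l$ as a composition of at most $J$ locally $U$-Lipschitz
maps. Hence
\begin{equation}\label{eq:lip}
 |T^lx-T^ly|\le U^J|x-y|\qquad\text{whenever }|x-y|\le U^{-J}.
\end{equation}

\subsubsection{Orbits with many returns}

Let $l,J\ge1$ and $r\le U^{-3}/4$. Fix $x,z$, and let $V$ be the set of
$(l,U)$-regular points $y\in B(x,r)\cap T^{-l}B(z,r)$ with $\cN_l(y)\ge J$. Suppose
$y_*\in V$, and set $t'=t(y_*)\le l$ and $t''=t(T^ly_*)$. Every $y\in V$ satisfies
$t(y)=t'$ and $t(T^ly)=t''$. The points $T^{t'}y$ and $T^{l+t''}y$ lie within $2Ur$
of the corresponding images of $y_*$. Also $T^{l+t''}y=F^j(T^{t'}y)$ with
$j=\cN_l(y)\in[J,l]$. By the invariance of $m$ and (C2),
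\[
 m(V)\le Cl\,(Ur)^d(\gamma^J+Ur)^\delta .
\]
Set $\mathcal E=lU^{-\delta}+lU^d(\gamma^J+Ur)^\delta$. Integrating over the orbit
$(x_k)$, and adding the irregular points, we get for every $k$
\begin{equation}\label{eq:many1}
 \PP\bigl(|x_0-x_0'|\le r,\ |x_k-x_l'|\le r,\ \cN_l(x_0')\ge J\bigr)\le Cr^d\mathcal E .
\end{equation}
Summing instead over a cover of $M$ by $Cr^{-d}$ balls, with $z=x$ and $2r$ in place
of $r$, we get
\begin{equation}\label{eq:many2}
 m\{y:|y-T^ly|\le r,\ \cN_l(y)\ge J\}\le C\mathcal E .
\end{equation}
If $l\le|\log r|^A$ and $J\ge|\log r|^{1/2}$, we can take for $U$ any power of
$|\log r|$. So in this range $r^{-d}$ times the left side of~\eqref{eq:many1}, and
the left side of~\eqref{eq:many2}, are negligible.

\subsubsection{The case \texorpdfstring{$k=l$}{k=l}}

For $2\le k\le|\log r|^A$ apply~\eqref{eq:few} and~\eqref{eq:many1} with
$J=\lceil\log^2k\rceil$ and $U=k^{3/\delta}$. This gives
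\[
 r^{-d}\Gamma_{k,k}(r)\le C\bigl(k^{1-\beta}\log^{2\beta}k+k^{-2}\bigr)
 +\text{a negligible term},
\]
and the first term is summable because $\beta>2$.

\subsubsection{The case \texorpdfstring{$k\ne l$}{k different from l}}

Let $J=\lceil|\log r|^{1/2}\rceil$. If $U$ is a power of $|\log r|$, then
$U^J=r^{-o(1)}$. We claim that
\begin{equation}\label{eq:short2}
 m\{x:|x-T^jx|\le\sqrt r\}\ \text{ is negligible, uniformly in }1\le j\le|\log r|^A .
\end{equation}
Let $u$ and $U$ be integer powers of $\lceil|\log r|\rceil$. Outside a set of measure
$C(J^\beta u^{1-\beta}+uU^{-\delta})$, the point $x$ is $(u,U)$-regular and
$\cN_u(x)\ge J$. Take such an $x$ with $|x-T^jx|\le\sqrt r$, and let $p$ be minimal
with $\cN_{pj}(x)\ge J$. Then $(p-1)j<u$, and~\eqref{eq:lip} gives
$|T^{ij}x-T^{(i+1)j}x|\le U^J\sqrt r$ for $0\le i<p$. Hence
$|x-T^{pj}x|\le r^{1/4}$. By~\eqref{eq:many2} with $r^{1/4}$ in place of $r$, summed
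over $l\le u+j$, these points have negligible measure. Since first $u$ and then $U$
can be arbitrarily large powers, the claim follows.

Now let $k\ne l$. By symmetry we may assume $l\ge|k|$, so that $l\ge1$ and $l>k$.
The part of $\Gamma_{k,l}(r)$ where $\cN_l(x_0')\ge J$ is handled
by~\eqref{eq:many1}. The part where $x_0'$ is not $(l,U)$-regular is at most
$Cr^dlU^{-\delta}$. On the rest, \eqref{eq:lip} gives $|x_l-x'_l|\le U^Jr$, so
$|x_k-x_l|\le\sqrt r$. This last part is at most
$Cr^d\,m\{x:|x-T^{l-k}x|\le\sqrt r\}$, and~\eqref{eq:short2} applies. As $U$ is an
arbitrary power of $|\log r|$, the theorem is proved. \qed

\subsection{Examples}

\begin{prop}\label{prop:examples}
The maps in Theorem~\ref{thm:examples} satisfy the assumptions of
Section~\ref{sec:NUH} and (S). In cases (i) and (ii), $\tau$ has an exponential moment.
\end{prop}

\begin{proof}
The nonuniformly hyperbolic structures are classical~\cite{Y98,Y99}. The tails are
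exponential in cases (i) and (ii), and $O(u^{-1/\alpha})$ in case (iii), where the
change of coordinate is H\"older. We check (C1) and (C2), which is only an issue for
small $r$.

(i) Take $\hM=M$, so that $t=1$ and $R$ is bounded. Let $W$ be a local unstable
manifold and $e$ its dimension; for an expanding map, $W$ is an open set and $e=d$.
Cover $T^j(W\cap B(x,r))$, with bounded multiplicity, by unstable discs of a fixed
radius. Each disc meets $B(z,r)$ in a fraction at most $Cr^e$ of its volume. The
preimages of the discs have diameter at most $C\gamma^j$, and the distortion on them
is bounded. So
\[
 \vol_W\bigl(B(x,r)\cap T^{-j}B(z,r)\bigr)\le Cr^e(r+\gamma^j)^e .
\]
In a foliation box, the conditional densities of $m$ on unstable leaves are bounded
above and below. A leaf which meets $B(x,r)$ meets $B(x,2r)$ in volume at least
$C^{-1}r^e$, so these leaves have transverse measure at most $Cr^{d-e}$. Integration
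gives (C2).

(ii) Again take $\hM=M$. The set $\mathcal S=\partial M\cup T^{-1}\partial M$ is a
finite union of smooth compact curves, and $R(x)\le C/\dist(x,\mathcal S)$,
see~\cite[Chapters~2 and~4]{CM}. This gives (C1).

If $r\le R(x)^{-2}$, then $x$ is at distance at least $\sqrt r$ from $\partial M$,
so $B(x,r)$ meets a bounded number of homogeneity strips. Foliate the ball by the
unstable curves which correspond to flat wave fronts, cut them along the strips, and
let $W$ be one of the pieces. The growth lemma~\cite[Theorem~5.52]{CM} implies that
the points of $W$ whose $j$th image lies in a homogeneous component shorter than $s$
have total length at most $Cs(\gamma^j+|W|)$. Each longer component meets $B(z,r)$ in
a fraction at most $Cr/s$ of its length, and the distortion on it is bounded. As
$|W|\le Cr$, the set $W\cap T^{-j}B(z,r)$ has length at most
$Cs(\gamma^j+r)+Cr^2/s$. Choose $s=r(\gamma^j+r)^{-1/2}$ and integrate over the
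curves. This gives (C2) with $\delta=1/2$.

(iii) Let $\hM$ correspond to $[1/2,1]$. In the original coordinate the invariant
density is continuous on $(0,1]$ and comparable to $x^{-\alpha}$, and
$m(t>u)\le Cu^{1-1/\alpha}$. The set $\{t=h\}$ consists of two intervals. On each of
them, in either coordinate, the derivatives of $T,\dots,T^h$ are at most $Ch^C$. So
for a small $c>0$ and large $u$, the inequality $R>u$ forces either $t>u^c$, or the
point to be within $1/u$ of an endpoint of one of $2u^c$ intervals. This gives (C1).

The branches of $F^j$ have length at most $C2^{-j}$ and map onto $\hM$ with bounded
distortion. Those which meet $B(x,r)$ have total length at most $C(r+2^{-j})$, and a
fraction at most $Cr$ of each is mapped into $B(z,r)$. This gives (C2).
\end{proof}

\section{CLT for local statistics of nonuniformly hyperbolic maps}\label{sec:clt}

A \emph{configuration} is a finite sum $\cX$ of Dirac masses, and $|\cX|$ is its
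number of points. We write $\cX^{z,r}$ for the image under $y\mapsto(y-z)/r$ of the
part of $\cX$ near $z$.

Let $\BB=B(0,1/2)\subset\R^d$. Let $\Phi$ be a real function of configurations which
depends only on their restriction to $\BB$ and vanishes on the empty one. We say that
$\Phi$ has \emph{order} $p\ge0$ if for some $a\in(0,1]$, all configurations $\cX$ in
$\BB$ and all $y,y'\in\BB$,
\[
 |\Phi(\cX+\delta_y)-\Phi(\cX)|\le C(1+|\cX|)^p,\qquad
 |\Phi(\cX+\delta_y)-\Phi(\cX+\delta_{y'})|\le C(1+|\cX|)^p|y-y'|^a .
\]
The associated \emph{local statistic} is
\begin{equation}\label{eq:H}
 H(\cX)=r^{-d}\int_\MM\Phi(\cX^{z,r})\,dz,\qquad
 H_n(x)=H\Bigl(\sum_{k<n}\delta_{T^kx}\Bigr),\qquad r=n^{-1/d}.
\end{equation}
The radius $1/2$ is only a normalization, and any other fixed radius can be used.

For $\cX$ in $\R^d$, the cost of adding a point at the origin is
\[
 \Delta(\cX)=\int_\BB\bigl[\Phi((\cX+\delta_0)^{z,1})-\Phi(\cX^{z,1})\bigr]\,dz .
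\]
It depends only on the points in $B(0,1)$. Let $\Pi_\lambda$ be a Poisson process of
intensity $\lambda$ on $\R^d$, let $\nabla_zG(\cX)=G(\cX+\delta_z)-G(\cX)$, and set
\[
 f_j^\lambda(z_1,\dots,z_j)=\E\,\nabla_{z_1}\cdots\nabla_{z_j}\Delta(\Pi_\lambda),
 \qquad j\ge0 .
\]
The number $f_0^\lambda$ is a smooth function of $\lambda$, so
$\varphi(x)=f_0^{\rho(x)}$ is H\"older. Let $c^2(\varphi)$ be the variance in the CLT
for its Birkhoff sums. For $k\ge0$, with $A=DT^k(x)$, define
\begin{equation}\label{eq:Ck}
 \cC_k(x)=\sum_{j\ge1}\frac{\rho(x)^j}{(j+1)!}\int
 f_j^{\rho(x)}(z_1,\dots,z_j)\,f_j^{\rho(T^kx)}(Az_1,\dots,Az_j)\,dz_1\cdots dz_j .
\end{equation}
The series converges, since $f_j^\lambda$ is supported in $B(0,1)^j$ and bounded by
$C2^j(1+j)^p$.

\begin{thm}\label{thm:main}
Let $T$ be as in Section~\ref{sec:NUH} and satisfy (S). Let $\Phi$ have order $p$.
If $p>0$, assume also that $\tau$ has an exponential moment. Then
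$\sum_k\int|\cC_k|\,dm<\infty$, and $n^{-1/2}(H_n-\int H_n\,dm)$ converges in law on
$(M,m)$ to $N(0,\sigma^2)$, where
\begin{equation}\label{eq:sigma}
 \sigma^2=c^2(\varphi)+\int\cC_0\,dm+2\sum_{k\ge1}\int\cC_k\,dm .
\end{equation}
\end{thm}

For independent points with law $m$ the variance is
$\Var_m(\varphi)+\int\cC_0\,dm$, which is the part of~\eqref{eq:sigma} with time lag
zero.

Theorem~\ref{thm:examples} follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:examples}, with these choices of $\Phi$.
\begin{itemize}
\item For $V_n$, let $\Phi$ be the indicator that $\BB$ contains a point. It has
 order $0$, and
 \[
  f_j^\lambda(z_1,\dots,z_j)=(-1)^je^{-\lambda\vol\BB}
  \vol\bigl(\BB\cap(\BB+z_1)\cap\dots\cap(\BB+z_j)\bigr).
 \]
 So every $\cC_k$ is positive almost everywhere.
\item For $U_n$, let $\Phi(\cX)=\sum_{y\in\cX}\zeta(y)\,g(\dist(y,\cX-\delta_y))$,
 with $\zeta$ a Lipschitz probability density supported in $B(0,1/4)$. It has order
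 $0$, because a point is the strict nearest neighbour of a bounded number of others.
\item For $C_n$, let $\Phi$ be the sum of $f(y-y')/\vol(\BB\cap(\BB+y-y'))$ over the
 unordered pairs in $\BB$. It has order $1$. Here $f_0^\lambda=\lambda\int f$,
 $f_1^\lambda=f$ and $f_j^\lambda=0$ for $j\ge2$, which gives~\eqref{eq:pair}.
\end{itemize}

Sections~\ref{sec:red}--\ref{sec:end} contain the proof of Theorem~\ref{thm:main}.

\subsection{Preliminary reductions}\label{sec:red}

Subtracting from $\Phi$ a multiple of the number of points in $\BB$ changes $H_n$ and
$\varphi$ by constants, and does not change $f_j^\lambda$ for $j\ge1$. So we assume
that $\int\varphi\,dm=0$.

Let $b$ be the integer part of a large multiple of $\log n$, chosen so that
$(C\xi^b/r)^a\le n^{-3}$. To \emph{round} the excursion $\nu_i$ means to recompute
its points after replacing the letters outside $[i-b,i+b]$ by a fixed letter. This
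moves each point by at most $C\xi^b$. The expected number of points of a rounded
excursion in any ball of radius $r$ is at most $Cr^d$.

If $p>0$, we multiply $\Phi$ by the indicator that $\BB$ contains at most $\log^4n$
points. We claim that this changes $H_n$ with probability $O(n^{-A})$, for every $A$.
As $|H_n|\le Cn^{p+2}$, the change is then $o(1)$ in $L^1$.

To prove the claim, cover $M$ by $Cn$ balls of radius $r$ and triple their radii. In
each residue class of $i$ modulo $2b+1$ the rounded excursions are independent, and
each meets a given ball with probability at most $C/n$. So with probability
$1-O(n^{-A})$ the following holds for $0\le i\le n$: every $h_i$ is at most
$\log^{3/2}n$, and every ball is met by at most $\log n$ rounded excursions of each
class. Then no ball of radius $r/2$ contains more than $\log^4n$ points of the
orbit. Biasing the law of $\omega_0$ preserves such bounds, by the Cauchy--Schwarz
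inequality, so the claim follows. The truncation also has a negligible effect on all
moments of $\Delta$ under Poisson processes of bounded intensity.

From now on $H$ is the truncated functional if $p>0$. Write
$\Delta_y(\cX)=H(\cX+\delta_y)-H(\cX)$ and $B_y=B(y,r)$. There is a power $\Lambda$ of
$\log n$ with the following properties, where $q=0$ if $p=0$ and $q=p+1$ otherwise.
\begin{itemize}
\item $\Delta_y(\cX)$ depends only on the restriction of $\cX$ to $B_y$, and
 \begin{equation}\label{eq:cost}
  |\Delta_y(\cX)|\le\min\bigl\{\Lambda,\ C(1+\cX(B_y))^q\bigr\}.
 \end{equation}
\item Moving one point by $\eps r$ changes $H$ by at most $\Lambda\eps^a$.
\end{itemize}
For the second property, note that the point enters or leaves $B(z,r/2)$ only for $z$
in a set of volume $O(\eps r^d)$. It follows that rounding $O(n)$ excursions changes
$H$ and $\Delta_y$ by $O(\Lambda n^{-2})$ in $L^2$. We use this without further mention.

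Finally, let $\kappa=(\beta-2)/(\beta-1)$. By H\"older's inequality, for $X\ge0$,
\begin{equation}\label{eq:interp}
 \E X\le s\eps\quad\text{and}\quad\E X^\beta\le Cs^\beta
 \qquad\text{imply}\qquad\E X^2\le Cs^2\eps^\kappa .
\end{equation}

\subsection{Independent orbit segments}

Choose an integer $w\ge b^2$ and then an integer $L\ge w$, both powers of
$\lceil\log n\rceil$, so large that
\begin{equation}\label{eq:param}
 (\Lambda b)^4(b/w)^\kappa\to0,\qquad(\Lambda w)^4\theta^\kappa\to0,
 \qquad\text{where }\theta=(w/L)^{\beta-1}.
\end{equation}
Negligible quantities are $o(\theta)$, and they remain negligible after
multiplication by powers of $\Lambda$ and $L$.

Let $N=\lfloor n/(\bh w)\rfloor$. For $1\le j\le N$, keep the letters with index in
$[(j-1)w,jw)$ and replace all other letters by fresh independent ones. Let $Z_j^*$ be
the sum of the excursions with index in this interval, computed from the new
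sequence. The $Z_j^*$ are iid, each is a segment of an orbit of $T$, and
$\E Z_j^*=\bh wm$. Set
\[
 Z_j=Z_j^*\,\mathbf 1_{\{|Z_j^*|\le L\}},\qquad\eta=Z_1+\dots+Z_N .
\]
Let $(Z,Z^*)$ be an independent copy of $(Z_1,Z_1^*)$. Since
$\E|Z^*|^\beta\le Cw^\beta$,
\begin{equation}\label{eq:deficit}
 \E|Z^*-Z|\le Cw\theta .
\end{equation}

The next lemma says that adding a sparse configuration has an almost deterministic
effect.

\begin{lemma}\label{lem:sparse}
Let $(\zeta_i)_{i\in\Z}$ be independent and $1\le s\le n$. For $0\le i<Cn$ let
$P_i,Q_i$ be configurations which depend only on $\zeta_{i-s},\dots,\zeta_{i+s}$.
Suppose that $\E(|P_i|+|Q_i|)^\beta\le C$, that $\E P_i(B_y)\le Cr^d$ for all $y$,
and that $\sum_i\E|Q_i|\le\eps n$. Then, with $P=\sum P_i$ and $Q=\sum Q_i$,
\[
 \Var\bigl(H(P+Q)-H(P)\bigr)\le C\Lambda^2s^2n\eps^\kappa .
\]
\end{lemma}

\begin{proof}
Let $G=H(P+Q)-H(P)$. Define $G_i$ in the same way, with $P$ and $Q$ replaced by
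$\sum_{|k-i|>s}P_k$ and $\sum_{|k-i|>3s}Q_k$. Then $G_i$ does not depend on
$\zeta_i$, so the Efron--Stein inequality~\cite[Theorem~3.1]{BLM} gives
$\Var G\le\sum_i\E(G-G_i)^2$. This sum has $O(n)$ nonzero terms.

Let $O_i$ be the $r$-neighbourhood of $\sum_{|k-i|>3s}Q_k$. To pass from $G$ to
$G_i$, remove first the points of $Q$ and then those of $P$. A point of $P$ outside
$O_i$ has the same cost in both terms of $G$. Hence
\[
 |G-G_i|\le\Lambda\sum_{|k-i|\le3s}|Q_k|+2\Lambda\sum_{|k-i|\le s}P_k(O_i).
\]
For $|k-i|\le s$ the set $O_i$ is independent of $P_k$, so
$\E P_k(O_i)\le Cr^d\E|Q|\le C\eps$. By~\eqref{eq:interp},
$\E P_k(O_i)^2\le C\eps^\kappa$. By~\eqref{eq:interp} and concavity,
$\sum_k\E|Q_k|^2\le C\sum_k(\E|Q_k|)^\kappa\le Cn\eps^\kappa$. The Cauchy--Schwarz
inequality concludes the proof.
\end{proof}

Write $X^{[k]}=\nu_0+\dots+\nu_{k-1}$ and $k_*=Nw$.

\begin{prop}\label{prop:compare}
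$\Var\bigl(H(X^{[k_*]})-H(\eta)\bigr)=o(n)$.
\end{prop}

\begin{proof}
Round all excursions, and let $\zeta_i$ collect all the letters, original or fresh,
with index $i$. The configurations $X^{[k_*]}$ and $\sum Z_j^*$ have in common the
excursions at distance at least $b$ from the ends of the intervals $[(j-1)w,jw)$.
Compare each of them with this common part by Lemma~\ref{lem:sparse}, with $s=b$ and
$\eps=Cb/w$. Then compare $\sum Z_j^*$ with $\eta$, using $s=w$ and $\eps=C\theta$.
The three variances are $o(n)$ by~\eqref{eq:param}.
\end{proof}

\subsection{Local structure of the segments}

\begin{lemma}\label{lem:poisson}
Fix $k\ge0$ and let $V_x=B_x\cup T^{-k}B_{T^kx}$. For $0\le j\le N$, let $e(x)$ be
the total variation distance between the restriction of $Z_1+\dots+Z_j$ to $V_x$ and
the Poisson process with intensity $j\bh w\,m|_{V_x}$. Then $\int e\,dm\le C\theta$,
uniformly in $j$.
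\end{lemma}

\begin{proof}
Write $V=V_x$ and $\mu=\E Z|_V$. For large $n$ the mass of $\mu$ is less than $1$.
Consider the configuration which consists of one point in $dy$ with probability
$\mu(dy)$, and is empty otherwise. Its distance to $Z|_V$ is at most
$\E Z(V)(Z(V)-1)$, and its distance to the Poisson process with intensity $\mu$ is at
most $\mu(V)^2$. Adding the missing intensity $\E(Z^*-Z)|_V$ and summing over the
segments,
\[
 e(x)\le CN\bigl\{\E Z(V)(Z(V)-1)+(wr^d)^2+\E(Z^*-Z)(V)\bigr\}.
\]
The second term is $O(w/n)$. For each $y$ we have $m\{x:y\in V_x\}\le Cr^d$, so
by~\eqref{eq:deficit} the third term has integral at most $C\theta$. Two points of
$Z$ are at most $L$ time steps apart. Hence, by~\eqref{eq:kac},
\begin{equation}\label{eq:double}
 N\int\E Z(V_x)(Z(V_x)-1)\,dm(x)\le Cn\sum_{0<|l|\le L}
 \bigl(\Gamma_{0,l}(r)+\Gamma_{k,k+l}(r)\bigr).
\end{equation}
This is negligible by (S), because $nr^d=1$.
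\end{proof}

Suppose that $N'\le N$ and that $1-N'/N$ is negligible. For $y$ at distance more than
$r$ from $\partial M$, the intensity $N'\bh w\,m|_{B_y}$, rescaled to the unit ball,
differs from the constant $\rho(y)$ by a negligible amount. The other points $y$ have
measure $O(r)$. So Lemma~\ref{lem:poisson} with $k=0$ gives
\begin{equation}\label{eq:first}
 \int\bigl|\E\Delta_y(Z_1+\dots+Z_{N'})-\varphi(y)\bigr|\,dm(y)\le C\Lambda\theta .
\end{equation}

We turn to the fluctuations of the cost. Let $\cF_j=\sigma(Z_1,\dots,Z_j)$ and
$\eta_j=\eta-Z_j$, and define
\[
 u_j(y)=\E(\Delta_y(\eta_j)\mid\cF_{j-1})-\E\Delta_y(\eta_j),\qquad
 K_j(y,y')=\E\,u_j(y)u_j(y').
\]
For $t\in[0,1]$, let $\cK_k(t,x)$ be the series~\eqref{eq:Ck} with the coefficient
$\rho(x)^j/(j+1)!$ replaced by $(t\rho(x))^j/j!$. Thus
$\int_0^1\cK_k(t,x)\,dt=\cC_k(x)$.

\begin{lemma}\label{lem:cov}
\begin{enumerate}[label=(\alph*)]
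\item Uniformly in $j\le N$ and $0\le k\le L$,
 \[
  \int|K_j(x,T^kx)|\,dm(x)\le C\eps_k+\text{a negligible term},
 \]
 and $\iint|K_j|\,dm\,dm$ is negligible.
\item If $k$ is fixed and $j/N\to t$, then $K_j(x,T^kx)\to\cK_k(t,x)$ in $L^1(m)$.
\end{enumerate}
In particular, $\int|\cK_k(t,x)|\,dm(x)\le C\eps_k$ for all $t$.
\end{lemma}

\begin{proof}
(a) Let $\eta'$ be a sum of $N-2$ independent segments. For a configuration $z$, put
$\psi_y(z)=\|\Delta_y(\eta'+z)-\Delta_y(\eta')\|_2$. For $i<j$ let
\[
 \Psi_i(y,z)=\E\bigl(\Delta_y(\eta_j-Z_i+z)-\Delta_y(\eta_j-Z_i)\mid\cF_{i-1}\bigr),
\]
so that $\|\Psi_i(y,z)\|_2\le\psi_y(z)$. Then $u_j(y)$ is the sum over $i<j$ of the
martingale differences $\Psi_i(y,Z_i)-\int\Psi_i(y,z)\PP(Z\in dz)$. By orthogonality
and the Cauchy--Schwarz inequality,
\[
 |K_j(y,y')|\le N\bigl(\E\psi_y(Z)\psi_{y'}(Z)+\E\psi_y(Z)\,\E\psi_{y'}(Z)\bigr).
\]
We have $\psi_y(z)\le2\Lambda\mathbf 1_{\{z(B_y)\ge1\}}$, so the second term is
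$O(\Lambda^2w/n)$.

To keep the factor $\Lambda$ out of the main term, let
$c(y)=N\E Z(B_y)(Z(B_y)-1)$. Its integral is negligible by~\eqref{eq:double}.
Rosenthal's inequality for nonnegative variables gives
$\E\eta'(B_y)^{2q}\le C(1+L^{2q}c(y))$. So by~\eqref{eq:cost}, $\psi_y(z)\le C$
whenever $c(y)\le L^{-2q}$ and $z(B_y)=1$. Since also $|K_j|\le\Lambda^2$, we obtain
for all $y,y'$
\[
 |K_j(y,y')|\le CN\PP(Z\text{ meets }B_y\text{ and }B_{y'})
 +C\Lambda^2\bigl(L^{2q}(c(y)+c(y'))+w/n\bigr).
\]
The last term has a negligible integral in both situations of (a). For
$(y,y')=(x,T^kx)$, by~\eqref{eq:kac} the first term has integral at most
$Cn\sum_{|l|\le L}\Gamma_{k,l}(r)$, and (S) applies. Its integral against $m\times m$
is at most $CNL^2r^{2d}$, which is negligible.

(b) Let $S$ be a sum of $j-1$ segments and $S',S''$ sums of $N-j$ segments, all
independent. Then
\[
 K_j(x,T^kx)=\Cov\bigl(\Delta_x(S+S'),\,\Delta_{T^kx}(S+S'')\bigr).
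\]
A segment and its image under $T^k$ differ by at most $2k$ points. So in the second
argument we may replace $S+S''$ by its image under $T^k$, with an error in $L^1(m)$
of at most $C\Lambda^2Nkr^d=O(\Lambda^2/w)$. Both arguments are now functions of the
restrictions of $S,S',S''$ to $V_x$. By Lemma~\ref{lem:poisson} we may replace these
by independent Poisson processes, with an error $O(\Lambda^2\theta)$. Both errors
tend to zero.

Fix an interior point $x$ such that $T^kx$ is interior and $T^k$ is a $C^1$
diffeomorphism near $x$. Let $A=DT^k(x)$, $\lambda=\rho(x)$ and
$\lambda'=\rho(T^kx)$. By the invariance of $m$, the image of $S+S''$ is a Poisson
process with intensity $(N-1)\bh w\,m$ on $B_{T^kx}$. It consists of the image of
$S|_{B_x}$ and of a Poisson process which is independent of $(S+S')|_{B_x}$. After
rescaling by $r$ around $x$ and $T^kx$, the map $T^k$ converges to $A$ in $C^1$ on
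the unit ball. So the two rescaled configurations converge jointly in law to the
restrictions to the unit ball of
\[
 \Pi+\Pi'\qquad\text{and}\qquad A\Pi+\Pi'' ,
\]
where $\Pi,\Pi',\Pi''$ are independent Poisson processes with intensities $t\lambda$,
$(1-t)\lambda$ and $\lambda'-t\lambda/|\det A|$. The function $\Delta$ is continuous
and has polynomial growth. Hence the covariances are uniformly bounded and converge to
$\Cov(\Delta(\Pi+\Pi'),\Delta(A\Pi+\Pi''))$.

By~\cite[Theorem~1.1]{LP}, square integrable functions $G,G'$ of $\Pi$ satisfy
\[
 \Cov(G,G')=\sum_{i\ge1}\frac{(t\lambda)^i}{i!}\int
 \E(\nabla_{z_1}\cdots\nabla_{z_i}G)\,\E(\nabla_{z_1}\cdots\nabla_{z_i}G')\,dz .
\]
Apply this to the conditional expectations of our two variables given $\Pi$. Adding
$z$ to $\Pi$ adds $z$ to the first configuration and $Az$ to the second. So the limit
is $\cK_k(t,x)$, and dominated convergence gives (b).
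\end{proof}

\subsection{The CLT for independent segments}

\begin{prop}\label{prop:clt}
$n^{-1/2}(H(\eta)-\E H(\eta))$ converges in law to $N(0,\sigma^2)$.
\end{prop}

\begin{proof}
Let $W_j(z)=\E(H(\eta_j+z)-H(\eta_j)\mid\cF_{j-1})$. Then $H(\eta)-\E H(\eta)$ is the
sum of the martingale differences
\[
 d_j=W_j(Z_j)-\int W_j(z)\PP(Z\in dz),\qquad|d_j|\le2\Lambda L=o(\sqrt n).
\]
Let $v_j=\E(d_j^2\mid\cF_{j-1})$. This is the variance of $W_j(Z)$ with respect to
$Z$. By the martingale CLT~\cite[Corollary~3.1]{HH}, it suffices to show that
$n^{-1}\sum_jv_j\to\sigma^2$ in probability.

\emph{Concentration.} Replace one segment $Z_i$, $i<j$, by another one. This changes
$W_j(Z)$ only if $Z$ comes within $r$ of one of the two, which has probability at
most $CwLr^d$. So $v_j$ changes by at most $C\Lambda^2L^3w/n$. By the Efron--Stein
inequality, $\Var v_j\le CN(\Lambda^2L^3w/n)^2\to0$, uniformly in $j$. It remains to
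show that $n^{-1}\sum_j\E v_j\to\sigma^2$.

\emph{Linearization.} Write $Z(v)=\sum_{y\in Z}v(y)$ for a function $v$. If no two
points of $Z$ are within $r$ of each other, their costs add up, so that
\[
 W_j(Z)=Z(u_j)+Z(\varphi_n),\qquad\varphi_n(y)=\E\Delta_y(\eta_j).
\]
By~\eqref{eq:kac} and~\eqref{eq:short}, the opposite event has negligible
probability. By~\eqref{eq:interp}, \eqref{eq:deficit} and~\eqref{eq:first},
\[
 \E\bigl(Z(\varphi_n)-Z^*(\varphi)\bigr)^2\le C\Lambda^2w^2\theta^\kappa\to0 .
\]
Next,
\[
 \E\Bigl(\int z(u_j)\PP(Z\in dz)\Bigr)^2\le Cw^2\iint|K_j|\,dm\,dm ,
\]
which is negligible. Also $\E Z^*(\varphi)=0$. Hence $\sqrt{\E v_j}$ differs by
$o(1)$ from the $L^2$ norm of $Z^*(\varphi)+Z(u_j)$, uniformly in $j$. These two
terms are orthogonal, because $u_j$ is centred and independent of $Z^*$.

\emph{The first term.} The variables $\nu_i(\varphi)$ are stationary, centred and
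square integrable. By Proposition~\ref{prop:tower}(c), they are exponentially well
approximated in $L^2$ by functions of finitely many letters. So
$w^{-1}\E Z^*(\varphi)^2$ converges to the variance in their CLT. By
inducing~\cite{MT}, this variance is $\bh c^2(\varphi)$.

\emph{The second term.} We have $\E Z(u_j)^2=\E\sum_{y,y'\in Z}K_j(y,y')$. Sort the
pairs by their time lag $k$, where $|k|\le L$. By~\eqref{eq:kac} and
Lemma~\ref{lem:cov}(a), the lags $|k|>k_0$ contribute at most
$Cw\sum_{k>k_0}\eps_k+o(1)$ in absolute value. A fixed lag $k$ contributes
\[
 \bh w\int K_j(x,T^{|k|}x)\,dm(x)+O\bigl(\Lambda^2(|k|+w\theta)\bigr).
\]
The error comes from the end of the segment and from~\eqref{eq:deficit}, and it is
$o(w)$.

Altogether $\E v_j\le Cw$. Moreover, by Lemma~\ref{lem:cov}(b), if $j/N\to t$ then
\[
 \frac{\E v_j}{\bh w}\to c^2(\varphi)+\sum_{k\in\Z}\int\cK_{|k|}(t,x)\,dm(x).
\]
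Since $N\bh w/n\to1$, dominated convergence in $t$ gives
$n^{-1}\sum_j\E v_j\to\sigma^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

It remains to pass from $k_*$ complete excursions to exactly $n$ points. Set
$\Theta=\Lambda b$.

\begin{lemma}\label{lem:drift}
Uniformly in $|k-k_*|\le2\Theta\sqrt n$, we have
$\E[H(X^{[k+1]})-H(X^{[k]})]=o(1/\Theta)$.
\end{lemma}

\begin{proof}
Round all excursions. Let $N'=N-\lceil3\Theta\sqrt n\rceil$ and
$\eta'=Z_1+\dots+Z_{N'}$. Let $Q$ consist of the points by which $\eta'$ and
$X^{[k-2b]}$ differ. Then $\E|Q|\le Cn(b/w+\theta)$, and $\nu_k$ is independent of
$(\eta',Q)$.

Add the points of $\nu_k$ to $X^{[k]}$ one at a time. The cost of $y$ equals
$\Delta_y(\eta')$, unless $y$ is within $r$ of $Q$ or of another point of
$\nu_{k-2b}+\dots+\nu_k$. The expected number of exceptions of the first kind is at
most $Cr^d\E|Q|$. By~\eqref{eq:kac}, for the second kind it is at most
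\[
 \E\bigl[h_k;\ h_{k-2b}+\dots+h_k>L\bigr]+2\bh\sum_{l=1}^Lm\{x:|x-T^lx|\le2r\}.
\]
The first term is at most $Cb^\beta L^{1-\beta}\le C\theta$, and the second is
negligible by~\eqref{eq:short}. Finally, by~\eqref{eq:first} and
$\int\varphi\,dm=0$, the sum of $\Delta_y(\eta')$ over $y\in\nu_k$ has expectation
$O(\Lambda\theta)$. So the expected increment is $O(\Lambda(b/w+\theta))$, which is
$o(1/\Theta)$ by~\eqref{eq:param}.
\end{proof}

Let $X_n$ consist of the first $n$ points of the orbit which starts at $y_{0,0}$. We
claim that
\begin{equation}\label{eq:index}
 \E|H(X_n)-H(X^{[k_*]})|=o(\sqrt n).
\end{equation}
Let $s=\lceil\sqrt n/\Theta\rceil$, and consider the grid of indices $k_i=k_*+is$
with $|i|\le\Theta^2$. By Lemma~\ref{lem:drift}, the variables
$H(X^{[k_i]})-H(X^{[k_*]})$ have expectations $o(\sqrt n)$, uniformly in $i$. By
Lemma~\ref{lem:sparse}, their variances are at most
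$C\Lambda^2b^2n(\Theta/\sqrt n)^\kappa$. There are $O(\Theta^2)$ of them, so
\[
 \E\max_i|H(X^{[k_i]})-H(X^{[k_*]})|=o(\sqrt n).
\]
The numbers $S_k=|X^{[k]}|$ are sums of iid square integrable variables, and
$|\E S_{k_*}-n|\le\bh w$. If $S_{k_i}\le n\le S_{k_{i+1}}$ for two grid points, then
$|H(X_n)-H(X^{[k_i]})|\le\Lambda(S_{k_{i+1}}-S_{k_i})$, and
\[
 \Lambda\E\max_i(S_{k_{i+1}}-S_{k_i})\le\Lambda(\bh s+C\Theta\sqrt s)=o(\sqrt n).
\]
By Chebyshev's inequality, the event that there are no such grid points has
probability at most $C\Theta^{-2}$. On it we use the bound $\Lambda|n-S_{k_*}|$, which
contributes at most $C\Lambda\sqrt n/\Theta=o(\sqrt n)$ by the Cauchy--Schwarz
inequality. This proves~\eqref{eq:index}.

To obtain the stationary orbit, replace $\omega_0$ by an independent letter whose law
is biased by $h$, and choose the origin of time as in
Proposition~\ref{prop:tower}(b). The new height $h_0'$ has mean
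$\E h_0^2/\bh<\infty$. Among the first $n$ points of the two orbits, pair those with
the same label $(i,\ell)$, $i>b$. Paired points are within $C\xi^b$ of each other, and
at most $C(h_0'+h_0+\dots+h_b)$ points are left unpaired. So
$\E|H_n-H(X_n)|\le C\Lambda b$.

Together with~\eqref{eq:index} and Proposition~\ref{prop:compare}, this shows that
$H_n-\E H_n$ and $H(\eta)-\E H(\eta)$ differ by $o(\sqrt n)$ in $L^1$.
Proposition~\ref{prop:clt} gives the CLT, and Lemma~\ref{lem:cov} gives
$\int|\cC_k|\,dm\le C\eps_k$. \qed

\subsection{When the variance is zero}

The variance can vanish for a nontrivial statistic. If $T$ is a hyperbolic toral
automorphism with matrix $A$ and $f=\tilde f\circ A-\tilde f$, then the
series~\eqref{eq:pair} telescopes to zero. For an invertible map, a cancellation of
this kind is necessary, and it cannot occur for rotation invariant pair interactions.

\begin{prop}\label{prop:zero}
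In the setting of Theorem~\ref{thm:main}, let $T$ be invertible. For
$m\times\vol$-almost every $(x,z)$, the sum
\[
 \Sigma(x,z)=\sum_{k\in\Z}f_1^{\rho(T^kx)}\bigl(DT^k(x)z\bigr)
\]
has finitely many nonzero terms. If $\sigma^2=0$, then $\Sigma=0$ almost everywhere.
In particular, $\sigma^2>0$ if $f_1^{\rho(x)}(z)=v(x)\phi(|z|)$ with $v>0$ and $\phi$
continuous and not identically zero.
\end{prop}

\begin{proof}
The map $\hat T(x,z_1,\dots,z_j)=(Tx,DT(x)z_1,\dots,DT(x)z_j)$ preserves the measure
$\mu_j=\rho(x)^j\,dm\,dz$. Regard $f_j=f_j^{\rho(x)}(z)$ as a function on this space.
Each sequence
\[
 s_j(k)=\frac1{(j+1)!}\int f_j\cdot f_j\circ\hat T^k\,d\mu_j,\qquad k\in\Z,
\]
is positive definite, and $\sum_js_j(k)=\int\cC_{|k|}\,dm$. Let $W=M\times B(0,1)$.
By (S) and Fatou's lemma, $\mu_1(W\cap\hat T^{-k}W)\le\eps_{|k|}$. So the number
$\cN$ of visits of a $\hat T$-orbit to $W$ is integrable on $W$. This proves the
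first assertion and shows that $s_1$ is summable. The sequence $\sum_{j\ge2}s_j$ is
then summable and positive definite, so its sum is nonnegative. Therefore
\[
 \sigma^2\ge\sum_ks_1(k)=\frac12\int_Wf_1\Sigma\,d\mu_1
 =\frac12\int_W\frac{\Sigma^2}{\cN}\,d\mu_1 .
\]
The last equality comes from averaging $f_1$ over the visits of each orbit to $W$,
since $\Sigma$ and $\cN$ are invariant. As $\Sigma$ vanishes on orbits which avoid
$W$, the second assertion follows.

By scaling, $|DT^k(x)z|\to\infty$ as $|k|\to\infty$ for almost every $(x,z)$. Move
along each orbit to a time where this length is minimal. We find $\eps>0$ and a set
of pairs $(x,e)$ with $|e|=1$, of positive measure, on which every $|DT^k(x)e|$ is
either equal to $1$ or at least $1+\eps$. Let $s_0=\sup\{s:\phi(s)\ne0\}$. For
$s\in(s_0/(1+\eps),s_0)$, the sum $\Sigma(x,se)$ is a positive multiple of $\phi(s)$.
It is therefore nonzero on a set of positive measure.
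\end{proof}

\end{document}
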